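\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\PP}{{\cal P}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\gh}{{\rm gh}}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\proof}{\par\medskip\noindent{\it Proof.}\quad}
\newcommand{\qed}{\hfill\fbox{}\par\medskip}

\begin{document}
\title{The classical BRST charge for nonlinear algebras as a Hamilton principal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve in closed form the master equation for the Becchi-Rouet-Stora-Tyutin (BRST) charge of a Poisson superalgebra. The equation is treated as a Hamilton-Jacobi equation, and every solution is shown to be the stationary value of an explicit action on an interval. The same holds for regular irreducible constraints with arbitrary structure functions. Each order in the ghosts is a finite sum over trees with explicit weights. The covariant solution converges whenever the brackets are analytic. We also prove that high orders cannot be avoided: the minimal rank of bosonic quadratic algebras is unbounded, and there is a quadratic superalgebra with no polynomial BRST charge.
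\end{abstract}

\section{Introduction}

The gauge structure of a system with first class constraints is encoded in one odd function, the generator of the BRST symmetry \cite{BRS,T,HT}. For a Lie algebra of constraints this function has two terms. In general it is a series in the ghosts, constructed one order at a time \cite{FF,HT}.

For quadratic algebras whose structure constants obey an additional condition, a finite expression was obtained in \cite{SSN}. Low orders for wider classes of algebras and superalgebras were computed in \cite{BL,ALRS}. Dresse and Henneaux \cite{DH} singled out a covariant solution, defined by a recursion, and found its first seven orders for some quadratic algebras. They also introduced the minimal rank, the least degree in the ghost momenta of any solution. They exhibited a family of arbitrarily high covariant rank, but that family has minimal rank one.

Bratchikov \cite{Br} wrote the general solution for polynomial Poisson superalgebras as a sum over binary trees, and later treated reducible theories by a related iteration \cite{Br2}. In the formula of \cite{Br} every vertex and every leaf contains the Neumann series of an operator built from the Koszul homotopy. These nested series still have to be expanded, and the result is formal.

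In this paper we sum them. We show that the BRST charge is the Hamilton principal function of a mechanical system whose Hamiltonian is obtained by differentiating the Poisson tensor once. Adding an exact term to the Hamiltonian gives every solution exactly once (Theorem 1). The brackets need not be polynomial and need not close on the constraints alone. From this representation we get a nonrecursive formula for each order, containing no inverse operators (Theorem 2), and we prove that the covariant solution converges (Theorem 3). We then bound the rank from below. For certain quadratic algebras of $J$ bosonic constraints every solution has rank at least $(\frac14-o(1))\log J/\log\log J$, and for a quadratic algebra of two fermionic constraints every solution has infinite rank (Theorem 4). To our knowledge, it was not known before that the minimal rank is unbounded. Only irreducible constraints are considered.

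Several ingredients come from elsewhere. The method is modeled on the classical method of characteristics. Our action is, up to signs, the BRST charge of the Poisson sigma model (see, e.g., \cite{IS}) with vanishing momenta and constant ghost momenta. For homogeneous quadratic algebras the construction reduces to Karasev's symplectic realization \cite{K}, applied to the Koszul dual Poisson structure \cite{Sh}. The tree expansion of that realization is due to Cabrera and Dherin \cite{CD}.

Section 2 puts the master equation into Hamilton-Jacobi form, and section 3 solves it. Section 4 contains the tree expansion and the proof of convergence. Quadratic algebras and their rank are the subject of section 5.

Throughout, $\epsilon$ stands for Grassmann parity and $\gh$ for ghost number. Derivatives are left derivatives unless marked by $r$. Two sign rules are used without comment: the left and right derivatives of an odd function coincide, and two factors of opposite parity commute.

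\section{Hamilton-Jacobi form of the master equation}

Consider a Poisson supermanifold with coordinates $z^i=(G_\alpha,u^\mu)$ and brackets $\{z^i,z^j\}=\pi^{ij}(z)$. The $G_\alpha$, $\alpha=1,\ldots,J$, have parities $\epsilon_\alpha$ and are first class:
\begin{equation}\label{fc}
\{G_\alpha,G_\beta\}=F_{\alpha\beta}(G,u),\qquad F_{\alpha\beta}(0,u)=0.
\end{equation}
If there are no $u$'s, this is a Poisson superalgebra in the sense of \cite{DH,Br}. The $u$'s allow for arbitrary structure functions, since regular irreducible constraints are part of a coordinate system near any point of the constraint surface. Functions of $z$ may be taken to be polynomials, or formal power series, or smooth functions on a domain stable under $G\to tG$, $0\le t\le1$.

The ghosts $c^\alpha$ and their momenta $\PP_\alpha$ have parity $\epsilon_\alpha+1$ and ghost numbers $1$ and $-1$. Their only nonzero brackets are given by $\{c^\alpha,\PP_\beta\}=\delta^\alpha_\beta$, as in \cite{ALRS}. We work with formal series in $\PP$. A BRST charge is an odd series
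\begin{equation}\label{me}
\Omega=G_\alpha c^\alpha+\sum_{n\ge2}\Omega^{(n)},\qquad
\Omega^{(n)}\sim\PP^{n-1}c^n,\qquad \{\Omega,\Omega\}=0.
\end{equation}

Introduce a second copy $q^i=(x_\alpha,v^\mu)$ of the coordinates, momenta $p_i=(\xi^\alpha,\eta_\mu)$ of opposite parity and ghost number $1$, and the even function
$$
\Theta(q,p)=\frac12\,p_i\pi^{ij}(q)p_j .
$$
For any odd $\Omega$ we have
\begin{equation}\label{hj}
\frac12\{\Omega,\Omega\}=\Theta\Big(z,\pd{\Omega}{z}\Big)+\pd{\Omega}{c^\alpha}\pd{\Omega}{\PP_\alpha}.
\end{equation}
Thus the master equation is of Hamilton-Jacobi type. Condition (\ref{fc}) says that
\begin{equation}\label{zero}
\Theta=0\quad\mbox{when}\quad x=0,\ \eta=0.
\end{equation}

We need the standard operators \cite{DH,Br}
$$
\delta=G_\alpha\pd{}{\PP_\alpha},\quad \sigma=\PP_\alpha\pd{}{G_\alpha},\quad
E=G_\alpha\pd{}{G_\alpha},\quad N=E+\PP_\alpha\pd{}{\PP_\alpha}.
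$$
They satisfy $\delta^2=\sigma^2=0$ and $\delta\sigma+\sigma\delta=N$, so $N$ commutes with $\delta$ and $\sigma$. For $k\ge1$,
$$
(E+k)^{-1}X=\int_0^1t^{k-1}X(tG,u,c,\PP)\,dt .
$$
In particular, $N$ is invertible in positive $\PP$-degree. A charge is called {\it covariant} if $\sigma(\Omega-G_\alpha c^\alpha)=0$. The covariant solution of \cite{DH} has this property, and so does the solution of \cite{Br} with vanishing cocycle $Y$, because their higher terms lie in the image of $\sigma$.

\stat{Lemma 1} {\it Let $n\ge2$.

(a) If two BRST charges agree in all terms before the $n$-th, the difference $Z$ of their $n$-th terms satisfies $\delta Z=0$.

(b) The map $w\mapsto\delta(E+1)^{-1}w$ is a bijection from the functions $w\sim\PP^nc^n$ with $\sigma w=0$ onto the functions $Z\sim\PP^{n-1}c^n$ with $\delta Z=0$.

(c) There is at most one covariant charge.}

\proof The part of (\ref{hj}) of $\PP$-degree $n-2$ is $\delta\Omega^{(n)}$ plus an expression in the preceding terms. This gives (a). Since $\sigma(E+1)=(E+2)\sigma$, the operator $(E+1)^{-1}$ maps $\ker\sigma$ bijectively onto itself. In the degrees considered, $\delta:\ker\sigma\to\ker\delta$ has the inverse $\sigma N^{-1}$. This gives (b). The first nonzero difference $Z$ of two covariant charges would satisfy $\delta Z=\sigma Z=0$, hence $NZ=0$, which is impossible. \qed

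Let $y_\alpha$ be further variables with the parities of $G_\alpha$ and ghost number zero. On functions of $(q,p,y,\PP)$ define the antibracket and an odd derivation $D$ by
$$
(f,g)=\frac{\partial_rf}{\partial q^i}\pd{g}{p_i}-\frac{\partial_rf}{\partial p_i}\pd{g}{q^i},
\qquad D=y_\alpha\pd{}{\PP_\alpha}-(\Theta,\,\cdot\,).
$$

\stat{Lemma 2} {\it We have $D^2=0$ and
\begin{equation}\label{V}
D(\PP_\alpha\xi^\alpha)=y_\alpha\xi^\alpha+V,\qquad V=\PP_\alpha\pd{\Theta}{x_\alpha}.
\end{equation}}

\proof Regard the $p_i$ as constants and put $f=p_iz^i$. Then $f$ is odd, $\{f,f\}=2\Theta(z,p)$, and the Jacobi identity gives, at $q=z$,
$$
(\Theta,\Theta)=-2\frac{\partial_r\Theta}{\partial p_j}\pd{\Theta}{q^j}
=-2p_i\pi^{ij}\pd{\Theta}{q^j}=-\{f,\{f,f\}\}=0 .
$$
Hence $(\Theta,\cdot\,)$ squares to zero. The derivation $y_\alpha\partial/\partial\PP_\alpha$ also squares to zero, and the two anticommute because $\Theta$ contains neither $y$ nor $\PP$. Finally,
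$$
(\Theta,\PP_\alpha\xi^\alpha)=\sum_\alpha(-1)^{\epsilon_\alpha}\pd{\Theta}{x_\alpha}\,(-1)^{\epsilon_\alpha+1}\PP_\alpha=-V .
$$
\qed

\section{Closed expression for the BRST charge}

Take any even series
$$
W=\sum_{n\ge2}W^{(n)}(z,c,\PP),\qquad W^{(n)}\sim\PP^nc^n,
$$
and define the Hamiltonian
\begin{equation}\label{K}
K=D\big(\PP_\alpha\xi^\alpha+W(q,\xi,\PP)\big)=y_\alpha\xi^\alpha+H,\qquad H=V+DW .
\end{equation}
It is odd and has ghost number one. Moreover, $H=O(\PP)$, and $DK=0$ by Lemma 2. Consider the action
\begin{equation}\label{S}
S=y_\alpha c^\alpha+\int_0^1\big(p_i\dot q^i-K\big)\,dt ,
\end{equation}
where $y$ and $\PP$ are independent of $t$, with the boundary conditions
\begin{equation}\label{bc}
x(0)=0,\qquad \eta(0)=0,\qquad q(1)=z .
\end{equation}
The path $q(t)$ thus runs from the constraint surface to the point $z$. Varying $p$, $q$ and $y$, we get
\begin{equation}\label{eom}
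\dot q^i=\pd{K}{p_i},\qquad \dot p_i=-\pd{K}{q^i},\qquad \int_0^1\pd{K}{y_\alpha}\,dt=c^\alpha .
\end{equation}

Write $\phi=(q,p,y)$. For $H=0$ the solution $\phi_0(t)$ is
$$
x=tG,\qquad v=u,\qquad \xi=c,\qquad \eta=0,\qquad y=G .
$$
With $\theta$ the step function, put
\begin{equation}\label{prop}
\Delta_i(t,s)=\begin{cases}\theta(t-s)-t,& q^i=x_\alpha,\\ \theta(t-s)-1,& q^i=v^\mu.\end{cases}
\end{equation}
The next two lemmas hold for $K=y_\alpha\xi^\alpha+H$ with any odd $H=O(\PP)$ of ghost number one.

\stat{Lemma 3} {\it Eqs. (\ref{bc}), (\ref{eom}) are equivalent to
\begin{equation}\label{int}
\begin{aligned}
q^i(t)&=q_0^i(t)+\int_0^1\Delta_i(t,s)\pd{H}{p_i}(s)\,ds,\\
p_i(t)&=p_{0i}+\int_0^1\Big(\Delta_i(s,t)\pd{H}{q^i}(s)-\pd{H}{y_i}(s)\Big)ds,\\
y_\alpha&=G_\alpha-\int_0^1\pd{H}{\xi^\alpha}(s)\,ds .
\end{aligned}
\end{equation}
Here there is no sum over $i$, and $\partial H/\partial y_i$ means $\partial H/\partial y_\alpha$ for $p_i=\xi^\alpha$ and zero for $p_i=\eta_\mu$. These equations have a unique solution in series in $\PP$.}

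\proof Integrate $\dot x=y+\partial H/\partial\xi$ from $x(0)=0$. The condition $x(1)=G$ is the formula for $y$, and eliminating $y$ gives the formula for $x$. From $\dot\xi=-\partial H/\partial x$ we obtain
$$
\xi(t)-\int_0^1\xi\,ds=\int_0^1\big(1-s-\theta(t-s)\big)\pd{H}{x}(s)\,ds .
$$
The kernel equals $\theta(s-t)-s$, and the last equation in (\ref{eom}) reads $\int\xi\,ds=c-\int\partial H/\partial y\,ds$. This gives the formula for $\xi$. The equations for $v$ and $\eta$ are integrated from $v(1)=u$ and $\eta(0)=0$. All the steps are reversible.

Since $H=O(\PP)$, the terms of $\PP$-degree $k$ on the right of (\ref{int}) involve only terms of $\phi$ of lower degree. Hence the solution exists and is unique. \qed

The solution respects parity and ghost number. From now on $S$ denotes the value of (\ref{S}) on it. This is an odd function of $(z,c,\PP)$ of ghost number one, equal to $G_\alpha c^\alpha$ at $\PP=0$.

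\stat{Lemma 4} {\it If $H$ is also allowed to depend on a real parameter $\lambda$, then
$$
\pd{S}{z^i}=p_i(1),\quad \pd{S}{c^\alpha}=y_\alpha,\quad
\pd{S}{\PP_\alpha}=-\int_0^1\pd{K}{\PP_\alpha}dt,\quad
\pd{S}{\lambda}=-\int_0^1\pd{K}{\lambda}dt .
$$
The derivatives of $K$ are taken at fixed $\phi$.}

\proof Let $d$ be a parity preserving variation of $z,c,\PP,\lambda$. Integrate $p_i\,d\dot q^i$ by parts. The coefficients of $dq^i(t)$, $dp_i(t)$ and $dy_\alpha$ vanish by (\ref{eom}), and there remains
$$
dS=dq^i\,p_i\Big|_0^1+dc^\alpha\,y_\alpha-\int_0^1\Big(d\PP_\alpha\pd{K}{\PP_\alpha}+d\lambda\pd{K}{\lambda}\Big)dt .
$$
By (\ref{bc}), the boundary term is zero at $t=0$ and equals $dz^i\,p_i(1)$ at $t=1$. \qed

Let $\Omega_W$ be the stationary value $S$ for the Hamiltonian (\ref{K}). We can now prove the main result.

\stat{Theorem 1} {\it For every $W$, the function $\Omega_W$ is a BRST charge. Every BRST charge equals $\Omega_W$ for exactly one $W$ with $\sigma W=0$. The covariant charge is
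\begin{equation}\label{main}
\Omega_0=\mathop{\rm stat}\int_0^1\Big(p_i\dot q^i-\PP_\alpha\pd{\Theta}{x_\alpha}\Big)dt ,
\end{equation}
the stationary value over the paths that satisfy (\ref{bc}) and $\int_0^1\xi^\alpha dt=c^\alpha$.}

\proof Along the solution,
$$
\frac{d\Theta}{dt}=\pd{K}{p_i}\pd{\Theta}{q^i}-\pd{K}{q^i}\pd{\Theta}{p_i}=-(K,\Theta)=(\Theta,K).
$$
By (\ref{hj}) and Lemma 4,
\begin{equation}\label{key}
\frac12\{\Omega_W,\Omega_W\}=\Theta\big|_{t=1}-\int_0^1y_\alpha\pd{K}{\PP_\alpha}\,dt
=\Theta\big|_{t=0}-\int_0^1DK\,dt .
\end{equation}
The first term on the right vanishes by (\ref{zero}) and (\ref{bc}), and $DK=0$. So $\Omega_W$ is a BRST charge.

Fix $n\ge2$ and write $W=W'+W''$, where $W'=\sum_{m<n}W^{(m)}$. Apply Lemma 4 to the family $W'+\lambda W''$. Since $\phi=\phi_0+O(\PP)$ and $(\Theta,W'')=O(\PP^n)$,
$$
\pd{}{\lambda}\Omega_{W'+\lambda W''}=-\int_0^1G_\alpha\pd{W^{(n)}}{\PP_\alpha}(tG,u,c,\PP)\,dt+O(\PP^n).
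$$
Therefore
\begin{equation}\label{tri}
\Omega_W=\Omega_{W'}-\delta(E+1)^{-1}W^{(n)}+O(\PP^n).
\end{equation}
Let $\Omega$ be any BRST charge, and suppose that $\Omega_{W'}$ agrees with it in all terms before the $n$-th. For $n=2$ this holds with $W'=0$. By Lemma 1(a),(b) and (\ref{tri}), exactly one $W^{(n)}$ with $\sigma W^{(n)}=0$ makes the $n$-th terms agree as well, and later components of $W$ do not affect these terms. Induction on $n$ proves the second assertion.

For $W=0$ the variable $y$ is a Lagrange multiplier for the condition $\int\xi\,dt=c$, which gives (\ref{main}). In this case
$$
\frac{d}{dt}(\PP_\alpha\xi^\alpha)=-\Big(\PP_\alpha\pd{}{x_\alpha}\Big)^2\Theta=0 .
$$
Hence $\sigma\Omega_0=\PP_\alpha\xi^\alpha(1)=\PP_\alpha\int_0^1\xi^\alpha dt=\sigma(G_\alpha c^\alpha)$. \qed

By Lemma 1(c), Eq. (\ref{main}) is the sum of the series of \cite{DH} and of the series of \cite{Br} with $Y=0$. The same path gives the BRST extension of an observable: one evaluates the observable at the initial point.

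\stat{Corollary 1} {\it Let $f(u)$ satisfy $\{G_\alpha,f\}=0$ at $G=0$. Then $\widehat f=f(v(0))=f+O(\PP)$ satisfies $\{\Omega_W,\widehat f\}=0$. The map $f\mapsto\widehat f$ preserves products.}

\proof We may assume that $f$ has definite parity. Let $\rho$ be a constant with $\rho^2=0$ such that $g=\rho f$ is odd. Add $g(v(0))$ to the action, and replace $\eta(0)=0$ by $\eta_\mu(0)=\partial_\mu g(v(0))$. This adds $\partial_\mu g(v(0))$ to the formula for $\eta_\mu$ in (\ref{int}), and the system is solved by iteration in $\PP$ and $\rho$. In the proof of Lemma 4 the boundary term at $t=0$ cancels the variation of $g(v(0))$. So the first three formulas of the lemma and Eq. (\ref{key}) remain true, and the new stationary value is $\Omega_W+\rho\widehat f$.

Now $\Theta|_{t=0}$ is the value at $G=0$, $u=v(0)$, $\xi=\xi(0)$ of $\frac12\{G_\alpha\xi^\alpha+g,G_\beta\xi^\beta+g\}$, the bracket being computed at constant $\xi$. It vanishes by (\ref{fc}), the assumption on $f$, and $\rho^2=0$. Thus $\Omega_W+\rho\widehat f$ has zero bracket with itself, and the term linear in $\rho$ gives $\{\Omega_W,\widehat f\}=0$. Products are preserved because $f\mapsto\widehat f$ is a substitution. \qed

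\section{Tree expansion and convergence}

Take copies $\phi_1,\ldots,\phi_k$ of the variables $\phi$ and times $t_1,\ldots,t_k$. A subscript $a$ on a function or a derivative refers to the $a$-th copy. Define the even derivations
\begin{align*}
L_{ab}={}&\sum_i\Big[\Delta_i(t_a,t_b)\Big(\pd{H}{p_i}\Big)_b\Big(\pd{}{q^i}\Big)_a
+\Delta_i(t_b,t_a)\Big(\pd{H}{q^i}\Big)_b\Big(\pd{}{p_i}\Big)_a\Big]\\
&-\Big(\pd{H}{\xi^\alpha}\Big)_b\Big(\pd{}{y_\alpha}\Big)_a
-\Big(\pd{H}{y_\alpha}\Big)_b\Big(\pd{}{\xi^\alpha}\Big)_a .
\end{align*}
Let ${\cal T}_k$ be the set of trees with vertices $1,\ldots,k$. Root each tree at $1$, and let $b'$ be the parent of a vertex $b\ne1$. For $T\in{\cal T}_k$ put
$$
L_T=\prod_{b=2}^kL_{b'b},
$$
where the factor of each vertex stands to the left of the factor of its parent. Since the factors are even, all such orderings give the same result on a function of $\phi_1$.

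\stat{Theorem 2} {\it The general solution of (\ref{me}) is
\begin{equation}\label{tree}
\Omega_W=G_\alpha c^\alpha-\sum_{k\ge1}\frac1{k!}\sum_{T\in{\cal T}_k}
\int_{[0,1]^k}L_TH_1\Big|_{\phi_a=\phi_0(t_a)}dt_1\cdots dt_k .
\end{equation}
The $k$-th summand is $O(\PP^k)$. For $W=0$ it is homogeneous in $\PP$ and, with the minus sign, equals $\Omega_0^{(k+1)}$.}

\proof Replace $H$ by $\lambda H$. At $\lambda=0$ the stationary value is $G_\alpha c^\alpha$, and by Lemma 4
\begin{equation}\label{lam}
\pd{S}{\lambda}=-\int_0^1H(\phi(t_1))\,dt_1 .
\end{equation}
For any function $f$, Taylor's formula and (\ref{int}) give
$$
f(\phi(t_1))=\sum_{m\ge0}\frac{\lambda^m}{m!}\int L_{12}\cdots L_{1,m+1}f_1\,dt_2\cdots dt_{m+1},
$$
where $\phi_1=\phi_0(t_1)$ and $\phi_b=\phi(t_b)$ for $b\ge2$. We claim that the coefficient of $\lambda^{k-1}$ in $f(\phi(t_1))$ is
$$
\frac1{(k-1)!}\sum_{T\in{\cal T}_k}\int L_Tf_1\Big|_{\phi_a=\phi_0(t_a)}dt_2\cdots dt_k .
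$$
This is clear for $k=1$. For larger $k$, apply the inductive hypothesis to the derivatives of $H$ at $\phi(t_2),\ldots,\phi(t_{m+1})$. This attaches to the root $m$ branches of sizes $k_1,\ldots,k_m$, with $\sum k_j=k-1$. If the root of a branch may carry any of its labels, the weight of such a term is $1/(m!\,k_1!\cdots k_m!)$. There are $(k-1)!/(k_1!\cdots k_m!)$ ways to distribute the labels $2,\ldots,k$ among the branches, and each tree then occurs $m!$ times. The claim follows. Take $f=H$ and integrate (\ref{lam}) over $0\le\lambda\le1$.

The last two assertions hold because $H=O(\PP)$ and $V$ is linear in $\PP$. \qed

For the covariant charge of a Poisson superalgebra all the integrals can be evaluated. Write $V=\sum_mV_m$ with $V_m$ of degree $m$ in $x$. Only the first line of $L_{ab}$ contributes. Choosing one of its two terms amounts to directing the edge, from the vertex differentiated by $\xi$ to the vertex differentiated by $x$. At most two edges leave any vertex, since $V$ is quadratic in $\xi$. Let the vertex $a$ carry $V_{m_a}$ and have $i_a\le m_a$ incoming edges. The corresponding contraction, taken at $x=G$, $\xi=c$, is multiplied by the rational number
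\begin{equation}\label{w}
\int\prod_at_a^{m_a-i_a}\prod_{b\to a}\big(\theta(t_a-t_b)-t_a\big)\,d^kt
=\sum_{s,\,C}\frac{(-1)^{|C|}}{\prod_{j=1}^k(n_{s(1)}+\cdots+n_{s(j)}+j)} .
\end{equation}
Here $s$ runs over the orderings of the vertices, and $C$ over the sets of edges that contain every edge $b\to a$ for which $a$ precedes $b$. The integer $n_a$ is $m_a-i_a$ plus the number of edges of $C$ that end at $a$. To obtain (\ref{w}), expand the product on each simplex $t_{s(1)}<\cdots<t_{s(k)}$ and integrate the monomials.

For example, the trees with one and two vertices give, for every superalgebra,
$$
\Omega_0^{(2)}=-\sum_m\frac{V_m}{m+1},\qquad
\Omega_0^{(3)}=\sum_{m,n}\frac{n}{(m+1)(n+1)(m+n+1)}\pd{V_m}{G_\alpha}\pd{V_n}{c^\alpha},
$$
where $V_m=V_m(G,c,\PP)$.

When there are fermionic constraints, some ghosts commute and the series may be infinite. We now estimate it, allowing again for the coordinates $u$. For a power series $X$, let $\|X\|_r$ be the sum of the absolute values of its coefficients, a monomial of degree $m$ in $z$ (or $q$) being weighted by $r^m$. This norm is submultiplicative. Put $h(r)=\|V\|_r$. It is finite for small $r$ if $\pi^{ij}$ is analytic at $z=0$, and for all $r$ if $\pi^{ij}$ is polynomial.

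\stat{Theorem 3} {\it If $0<h(3r)<\infty$, then
\begin{equation}\label{est}
\big\|\Omega_0^{(k+1)}\big\|_r\le\frac rk\Big(\frac{4h(3r)}{r}\Big)^k,\qquad k\ge1 .
\end{equation}
Hence the covariant charge converges absolutely for $\max|z^i|\le r$ and $\max|c^\alpha|\cdot\max|\PP_\alpha|<r/(4h(3r))$.}

\proof Let $\kappa=r/(4h(3r))$, and let $\|\cdot\|$ be the norm $\|\cdot\|_r$ with an additional weight $\kappa$ for each $\PP$. Suppose that $\|q^i(t)\|\le2r$ and $\|p_i(t)\|\le2$ for all $i$ and $t$. The function $V$ is linear in $\PP$ and quadratic in $p$. Also $rh'(2r)\le h(3r)$, because $h$ has nonnegative coefficients. Therefore, on such a path,
$$
\Big\|\pd{V}{p_i}\Big\|\le4\kappa h(2r)\le r,\qquad
\Big\|\pd{V}{q^i}\Big\|\le4\kappa h'(2r)\le1,\qquad
\|V\|\le4\kappa h(2r)\le r .
$$
Since $|\Delta_i|\le1$, $\|q^i_0\|\le r$ and $\|p_{0i}\|\le1$, the right sides of (\ref{int}) obey the bounds assumed for $q$ and $p$. So all iterates starting from $\phi_0$ obey them. The iterates stabilize in each $\PP$-degree, and hence the solution obeys them too. By Lemma 4,
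$$
\sum_{k\ge1}k\,\Omega_0^{(k+1)}=\PP_\alpha\pd{\Omega_0}{\PP_\alpha}=-\int_0^1V(\phi(t))\,dt .
$$
Thus $\sum_kk\kappa^k\|\Omega_0^{(k+1)}\|_r\le r$, which implies (\ref{est}). \qed

\section{Quadratic algebras and the minimal rank}

In this section there are no $u$'s and $F_{\alpha\beta}$ has degree at most two. Then
$$
V=V_0(\xi)-x_\alpha b^\alpha(\xi),
$$
where $V_0$ and $b^\alpha$ are quadratic in $\xi$ and linear in $\PP$. Put
$$
X=b^\alpha\pd{}{\xi^\alpha},\qquad \chi(s)=\frac{1-e^{-s}}{s}.
$$

\stat{Corollary 2} {\it Let $A=c+O(\PP)$ be the solution of $(\chi(X)\xi^\alpha)|_{\xi=A}=c^\alpha$. Then
\begin{equation}\label{quad}
\Omega_0=G_\alpha A^\alpha-\big(\chi(X)V_0\big)\big|_{\xi=A}.
\end{equation}}

\proof The equation $\dot\xi=b(\xi)$ does not contain $x$. Integration by parts in (\ref{main}) gives $\Omega_0=G_\alpha\xi^\alpha(1)-\int_0^1V_0(\xi(t))\,dt$. Put $A=\xi(1)$. For any $f$ we have $f(\xi(t))=(e^{(t-1)X}f)(A)$, so $\int_0^1f(\xi(t))\,dt=(\chi(X)f)(A)$. Apply this to $f=\xi^\alpha$ and $f=V_0$. \qed

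The equation for $A$ is Karasev's formula \cite{K,CD}, written in the ghost variables. As a check, suppose that $\Omega_0^{(3)}=\frac1{12}G_\alpha(Xb^\alpha)(c)$ vanishes. Then $\xi(t)=c+(t-\frac12)b(c)$ and
$$
\Omega_0=G_\alpha\Big(c^\alpha+\frac12b^\alpha(c)\Big)-V_0(c)-\frac1{12}V_0(b(c)),
$$
which is the fourth order expression of the type found in \cite{SSN,ALRS}.

For an example with higher orders, divide the indices into two sets $I_1,I_2$ and let
\begin{equation}\label{ex}
\{G_\alpha,G_\beta\}=G_\alpha G_\beta,\qquad \alpha\in I_1,\ \beta\in I_2,
\end{equation}
with zero brackets inside each set. We consider two cases. In the first, all the $G$'s are even, and (\ref{ex}) is a self-reproducing algebra \cite{DH}. In the second, $I_1=\{1\}$, $I_2=\{2\}$ and both constraints are odd. The Jacobi identity then holds because every cubic monomial in $G_1,G_2$ vanishes. In both cases
\begin{equation}\label{thex}
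\Theta=\sum_{\alpha\in I_1,\,\beta\in I_2}x_\alpha x_\beta\,\xi^\alpha\xi^\beta .
\end{equation}

With $e_j=\sum_{\gamma\in I_j}\PP_\gamma\xi^\gamma$, the equations of motion are $\dot\xi^\alpha=e_2\xi^\alpha$ for $\alpha\in I_1$ and $\dot\xi^\beta=-e_1\xi^\beta$ for $\beta\in I_2$. Put $\nu_j=\int_0^1e_j\,dt=\sum_{\gamma\in I_j}\PP_\gamma c^\gamma$. The sum $e_1+e_2$ is constant, so it equals $\nu=\nu_1+\nu_2$. The solution is
$$
\xi^\alpha=\frac{e^{\nu(t-1)}}{g(t)}A^\alpha,\qquad \xi^\beta=\frac{A^\beta}{g(t)},\qquad
g(t)=1+e_1(1)\frac{e^{\nu(t-1)}-1}{\nu}.
$$
Here $e_1=\dot g/g$, whence $e^{-\nu_1}=g(0)=1-e_1(1)\chi(\nu)$. The factor relating $A^\gamma$ to $c^\gamma$ for $\gamma\in I_j$ is the power series $e_j(1)/\nu_j$ in $\nu_1,\nu_2$. We obtain
\begin{equation}\label{exo}
\Omega_0=\frac{\chi(\nu_1)}{\chi(\nu)}\sum_{\alpha\in I_1}G_\alpha c^\alpha
+\frac{e^{-\nu_1}\chi(\nu_2)}{\chi(\nu)}\sum_{\beta\in I_2}G_\beta c^\beta .
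\end{equation}
In the fermionic case (\ref{exo}) has a pole at $\nu=2\pi i$. So the domain of convergence in Theorem 3 cannot in general be extended to all values of the ghosts.

The {\it rank} of a charge $\Omega(G,c,\PP)$ is its degree in $\PP$. The bosonic algebras (\ref{ex}) with $|I_1|=1$ are the family of \cite{DH} with high covariant rank and minimal rank one. We show that the rank cannot be kept bounded when both sets are large. We need a quantitative form of two classical arguments, Ritt's lemma on derivatives of nilpotent elements \cite{R} and Gauss's lemma.

\stat{Lemma 5} {\it Let $R$ be a commutative Poisson algebra over $\mathbb R$.

(a) If $(fg)^m=0$, then $\{f,g\}^{4m}=0$.

(b) Let $f_i,g_i\in R$, $i\ge0$, vanish for $i>d$. Suppose that for some real $\mu$ and all $k\ge0$
\begin{equation}\label{rel}
\sum_{i+j=k}f_ig_j=\mu\sum_{i+j=k+1}\{f_i,g_j\}.
\end{equation}
Then $(f_0g_0)^m=0$ for $m=(10d+8)^{2d+1}$.}

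\proof (a) Put $s=\{f,g\}$. Suppose that $f^mg^js^l=0$ with $j\ge1$. Applying $\{f,\cdot\,\}$ and multiplying by $s$ gives
$$
jf^mg^{j-1}s^{l+2}+lf^mg^js^l\{f,s\}=0,
$$
so $f^mg^{j-1}s^{l+2}=0$. After $m$ such steps, starting from $j=m$, $l=0$, we have $f^ms^{2m}=0$. In the same way, the derivation $\{\,\cdot,g\}$ turns $f^js^l=0$ into $f^{j-1}s^{l+2}=0$. After $m$ more steps, $s^{4m}=0$.

(b) Put $m_k=(10d+8)^{2d+1-k}$. We show by descending induction on $k$ that $(f_ig_j)^{m_k}=0$ whenever $i+j\ge k$. For $k=2d+1$ one of the two factors is zero. Assume the claim for $k+1$, take $i+j=k$, and multiply (\ref{rel}) by $f_ig_j$.

On the left, apart from $(f_ig_j)^2$, there are at most $d$ nonzero terms $f_ig_jf_{i'}g_{j'}$. Each is divisible by $f_{i'}g_j$ with $i'>i$ or by $f_ig_{j'}$ with $j'>j$, so its $m_{k+1}$-th power vanishes. On the right there are at most $d+1$ nonzero terms, and by (a) their $4m_{k+1}$-th powers vanish. By the multinomial formula, the power $(5d+4)m_{k+1}$ of $(f_ig_j)^2$ is zero. This is the claim for $k$. \qed

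\stat{Theorem 4} {\it (a) The fermionic algebra (\ref{ex}) has no BRST charge of finite rank.

(b) If the bosonic algebra (\ref{ex}) with $|I_1|=|I_2|=2n$ has a BRST charge of rank $r$, then
$$
(20r+8)^{4r+1}>n .
$$
Thus its minimal rank is at least $(\frac14-o(1))\log J/\log\log J$, where $J=4n$.}

\proof (a) The ghosts are even and $\Omega$ is odd, so $\Omega=G_1A^1+G_2A^2$ with $A^\alpha(c,\PP)=c^\alpha+O(\PP)$. By (\ref{hj}) and (\ref{thex}), the master equation is
$$
\{A^1,A^2\}=-A^1A^2 .
$$
If the rank is finite, $A^1$ and $A^2$ are nonzero polynomials in commuting variables. The right side then has degree $\deg A^1+\deg A^2$, while the left side has smaller degree. This is impossible.

(b) Let $\Omega$ be any charge of rank $r$. Write $\Omega=B+G_\alpha A^\alpha+O(G^2)$, where $B=O(\PP)$ and $A^\alpha=c^\alpha+O(\PP)$ depend on the ghosts only. Since $\Theta=O(x^2)$, the part of (\ref{hj}) linear in $G$ gives $\{A^\alpha,B\}=0$. If $B$ were nonzero, its component $B_k$ of lowest $\PP$-degree $k\ge1$ would satisfy $\partial B_k/\partial\PP_\alpha=0$ for all $\alpha$, a contradiction. So $B=0$. The part of (\ref{hj}) quadratic in $G$ then gives
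$$
\{A^\alpha,A^\beta\}=-A^\alpha A^\beta,\qquad \alpha\in I_1,\ \beta\in I_2 .
$$
Take $I_1=\{1,\ldots,2n\}$ and form the even elements
$$
f=\sum_{l=1}^nA^{2l-1}A^{2l},\qquad g=\sum_{l=n+1}^{2n}A^{2l-1}A^{2l}.
$$
By the Leibniz rule, $\{f,g\}=-4fg$. Let $f_i,g_i$ be the components of $\PP$-degree $i$. They vanish for $i>2r$. The bracket lowers the $\PP$-degree by one, so they satisfy (\ref{rel}) with $\mu=-1/4$. Lemma 5(b), applied to the even part of the ghost algebra, gives $(f_0g_0)^m=0$ for $m=(20r+8)^{4r+1}$. On the other hand,
$$
(f_0g_0)^n=(n!)^2c^1c^2\cdots c^{4n}\ne0 .
$$
Hence $m>n$. Taking logarithms gives the last assertion. \qed

By part (a), the series (\ref{me}) for a superalgebra cannot in general be cut off at any order, whichever solution is chosen. For bosonic algebras the rank never exceeds $J-1$. We do not know how fast the largest minimal rank grows between this bound and that of part (b).

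\end{document}
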